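\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\mC}{\mathcal C}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\length}{Length}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}

\begin{document}

\title[Transmission eigenvalues and inscribed polygons]{Steklov transmission eigenvalues on the sphere and inscribed polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karpukhin and Noutchegueme proved that, among rotationally symmetric metrics on a sphere with $N$ marked parallels, the first normalised Steklov transmission eigenvalue is maximised by a metric coming from a stack of catenoids with two flat caps. We give a short and elementary proof of this theorem. A change of variables turns the problem into that of finding the longest polygon with $N$ vertices inscribed in an explicit curve. A maximiser then exists by compactness of a simplex, the maximum increases with $N$ by a strict triangle inequality, and its limit $8\pi$ is read off from the length of the curve. The same variables yield the uniqueness of the stack, so that no result on configurations of catenoids has to be assumed.
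\end{abstract}

\maketitle

\section{Introduction}

\subsection{Steklov transmission eigenvalues}
Since the work of Nadirashvili~\cite{Nad} on the Laplacian and of Fraser and Schoen~\cite{FS0,FS} on the Steklov problem, metrics maximising a normalised eigenvalue have been a source of minimal surfaces. Karpukhin and Noutchegueme~\cite{KN} found a correspondence of this kind for the following problem. Let $\Gamma$ be a finite union of disjoint smooth simple closed curves in a closed surface $(M,g)$, and let $n_1,n_2$ be the outward unit normals of its two sides. A number $\tau$ is a {\em Steklov transmission eigenvalue} if there is a continuous function $\psi\not\equiv0$ with
\[
\Delta_g\psi=0\ \text{ in }M\setminus\Gamma,\qquad \bd_{n_1}\psi+\bd_{n_2}\psi=\tau\psi\ \text{ on }\Gamma.
\]
We write $\tau_1(M,\Gamma,g)$ for the smallest positive eigenvalue and put
\[
\bar\tau_1(M,\Gamma,g)=\tau_1(M,\Gamma,g)\length_g(\Gamma).
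\]
This paper concerns the case where $M=\Sp$ and $\Gamma=\Gamma^{(N)}$ consists of $N\geq1$ parallels. The quantity of interest is
\[
T_1(N)=\sup\bigl\{\bar\tau_1(\Sp,\Gamma^{(N)},g)\colon g\text{ is rotationally symmetric}\bigr\}.
\]

\subsection{Free curve minimal surfaces}
Following~\cite{KN}, a continuous map $\Phi$ from $M$ to the closed unit ball $\B^3$ is a {\em free curve minimal immersion} if it is a conformal harmonic immersion on each side of $\Gamma$, sends $\Gamma$ to $\bd\B^3$, and $\bd_{n_1}\Phi+\bd_{n_2}\Phi$ is parallel to $\Phi$ along $\Gamma$. Areas are counted with multiplicity.

\begin{definition}
Let $g$ be rotationally symmetric and let $\Phi\colon(\Sp,\Gamma^{(N)},g)\to\B^3$ be a free curve minimal immersion commuting with the rotations about the vertical axis. If the height of $\Phi$ is monotone along meridians, we call $\Phi$, and also its image, a {\em stack of order $N$}.
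\end{definition}

Such a surface is made of $N-1$ catenoidal bands and two horizontal disks, and meets $\bd\B^3$ in $N$ circles. These are the surfaces of revolution considered in~\cite{KN}, where they are also called balanced configurations, after Kapouleas and Zou~\cite{KZ}. For $N\geq2$ the monotonicity of the height is equivalent to $\Phi$ being an embedding, see Appendix~\ref{app}.

\subsection{Rotational symmetry}
Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[{Karpukhin--Noutchegueme~\cite[Theorem 1.10]{KN}}]\label{thm:main}
For every $N\geq1$ the supremum $T_1(N)$ is attained by a rotationally symmetric metric $g_N$. Up to a diffeomorphism of $(\Sp,\Gamma^{(N)})$ commuting with rotations, every maximiser has the form $e^{2\omega}g_N$, where $\omega\in C^\infty(\Sp)$ is constant on $\Gamma^{(N)}$. Moreover:
\begin{enumerate}
\item there is exactly one stack $\mC(N)\subset\B^3$ of order $N$, and $T_1(N)=2\area(\mC(N))$;
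\item for $N\geq2$ the eigenvalue $\tau_1(\Sp,\Gamma^{(N)},g_N)$ has multiplicity $3$;
\item $\mC(1)$ is the equatorial disk taken twice, and $T_1(1)=4\pi$;
\item $\mC(2)$ is the critical drum, that is, the catenoidal band
\[
(\cosh^2t+t^2)^{-1/2}(\cosh r\cos\theta,\cosh r\sin\theta,r),\qquad |r|\leq t,
\]
closed by two flat disks, where $t=e^{-t}\cosh t$, and $T_1(2)=4\pi/t\approx4\pi\times1.56$;
\item $T_1(N)<T_1(N+1)$;
\item $\lim_{N\to\infty}T_1(N)=8\pi$.
\end{enumerate}
\end{theorem}

\begin{remark}
Two qualifications left implicit in the statement in~\cite{KN} are written out here, and both are necessary. Pulling back a maximiser by a diffeomorphism as above gives another maximiser. Also, for $N=1$ the multiplicity of $\tau_1$ is $2$.
\end{remark}

The proof in~\cite{KN} has several parts. Critical metrics are characterised by differentiating multiple eigenvalues and applying the Hahn--Banach theorem. A maximiser in each conformal class is found through an auxiliary Schr\"odinger problem, in the spirit of~\cite{KNPP}. Degenerations of the conformal class are excluded by an induction on $N$ which uses the continuity properties of eigenvalues of measures~\cite{GKL,Kok}. Finally, the uniqueness of $\mC(N)$ and the limit of its area are deduced from~\cite{KZ}. More recently, Chen and Osting~\cite{CO} described the first few stacks explicitly and found numerical evidence that they are limits of free boundary minimal surfaces.

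\subsection{Inscribed polygons}
We use none of these results. Instead, we obtain a formula for $T_1(N)$. For $\eta\in[-1,1]$ let $P(\cdot,\eta)\colon\R\to(-1,1)$ be the inverse of the increasing function
\begin{equation}\label{eq:Xi}
p\longmapsto\Xi(p,\eta)=\artanh p+\frac{\eta}{1-\eta p},
\end{equation}
and set
\[
d(\eta,\eta')=\sup_{\xi\in\R}|P(\xi,\eta)-P(\xi,\eta')|,\qquad
L_N=\sup_{-1=\eta_1\leq\dots\leq\eta_N=1}\ \sum_{i=1}^{N-1}d(\eta_i,\eta_{i+1}).
\]
Thus $L_N$ is the length, in the supremum norm, of the longest polygon with $N$ vertices inscribed in the curve $\eta\mapsto P(\cdot,\eta)$.

\begin{theorem}\label{thm:polygon}
For every $N\geq2$ one has $T_1(N)=4\pi+2\pi L_N$.
\end{theorem}

The curve has length $2$, and adding a vertex makes an inscribed polygon strictly longer. This accounts for items (5) and (6) and for the existence of a maximiser. Apart from calculus and uniformisation, the only tool needed is Perron's theorem on positive matrices.

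Some of the ingredients are borrowed. Stretching the conformal structure until two Fourier modes cross is the device used for annuli in~\cite{FS0} and for $N=2$ in~\cite[Appendix A]{KN}. The Riccati substitution is classical, and the equations for the profile of a stack appear in~\cite{KN,CO}. Proving uniqueness by monotone shooting is the strategy of~\cite[Section 2]{KZ}, although we obtain the monotonicity by a different argument. The function $S$ of Section~\ref{sec:change} has the same shape as the objective in scalar quantisation~\cite{Lloyd}, an analogy that guided the argument. As far as we know, the change of variables and Theorem~\ref{thm:polygon} are new.

\subsection{Plan of the paper}
In Section~\ref{sec:prel} we separate variables and record some properties of $P$. Section~\ref{sec:change} contains the change of variables, which expresses $\bar\tau_1$ as an explicit smooth function. In Section~\ref{sec:crit} we identify the critical points of this function with stacks and show that there is at most one. Section~\ref{sec:exist} treats the polygon problem and concludes the proofs of Theorems~\ref{thm:main} and~\ref{thm:polygon}. Appendix~\ref{app} compares stacks with embedded surfaces of revolution.

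\section{Preliminaries and initial results}\label{sec:prel}

\subsection{Separation of variables}\label{sec:sep}
By uniformisation, a rotationally symmetric metric can be written away from the poles as $\rho(z)^2(dz^2+d\theta^2)$, where $z\in\R$, $\theta\in\R/2\pi\mathbb Z$, and rotations translate $\theta$. The parallels lie at $z_1<\dots<z_N$. We call the positive numbers
\[
\ell_i=z_{i+1}-z_i\quad(1\leq i\leq N-1),\qquad v_i=\rho(z_i)\quad(1\leq i\leq N)
\]
the {\em data} of the metric. All positive values of $(\ell,v)$ occur, and $\length_g(\Gamma^{(N)})=2\pi\sum v_i$. Two metrics with the same $\ell$ and proportional $v$ are related as in Theorem~\ref{thm:main}. Indeed, the map identifying their coordinates is conformal, and so extends smoothly over the poles.

The eigenspaces are spanned by functions $f(z)\cos j\theta$ and $f(z)\sin j\theta$, where $j\geq0$ and $f$ is a bounded continuous solution of
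\begin{equation}\label{eq:ode}
f''=j^2f\ \text{ for }z\neq z_1,\dots,z_N,\qquad f'(z_i^-)-f'(z_i^+)=\tau v_if(z_i).
\end{equation}
Let $\lambda$ be the smallest eigenvalue of~\eqref{eq:ode} for $j=1$. If $N\geq2$, let $\mu$ be the smallest positive eigenvalue for $j=0$.

We use Perron's theorem in the following form~\cite[Chapter 8]{HJ}. The spectral radius of a matrix with positive entries is a simple eigenvalue, and it is the only eigenvalue that has a positive eigenvector. It is a continuous and strictly increasing function of the entries.

\begin{lemma}\label{lem:perron}
Let $N\geq2$. Then $\lambda$ and $\mu$ are simple eigenvalues of~\eqref{eq:ode} for $j=1$ and $j=0$ respectively. They are characterised by having an eigenfunction which is positive, respectively strictly increasing on $[z_1,z_N]$. All eigenvalues with $j\geq2$ are larger than $\lambda$. In particular, $\tau_1=\min\{\lambda,\mu\}$.
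\end{lemma}

\begin{proof}
For $j\geq1$, problem~\eqref{eq:ode} is equivalent to
\begin{equation}\label{eq:green}
f(z)=\frac{\tau}{2j}\sum_{k=1}^Ne^{-j|z-z_k|}v_kf(z_k).
\end{equation}
So $1/\tau$ is an eigenvalue of the positive matrix $A_j=\bigl(\frac1{2j}e^{-j|z_i-z_k|}v_k\bigr)_{i,k}$, whose entries decrease with $j$. Perron's theorem gives the assertions for $j\geq1$.

For $j=0$ the function $f$ is constant on the two unbounded intervals and has a constant slope $w_i$ on $(z_i,z_{i+1})$. Put $w_0=w_N=0$. If $\tau\neq0$, the jump condition says that $f(z_i)=(w_{i-1}-w_i)/(\tau v_i)$, and the relation $f(z_{i+1})-f(z_i)=\ell_iw_i$ becomes
\[
\frac{w_i-w_{i-1}}{v_i}-\frac{w_{i+1}-w_i}{v_{i+1}}=\tau\ell_iw_i,\qquad 1\leq i\leq N-1.
\]
Let $V_i=v_1+\dots+v_i$. The left hand side is the drop in slope at $V_i$ of the piecewise linear function on $[0,V_N]$ with values $w_k$ at the points $V_k$. Using the Dirichlet Green's function of this interval, we rewrite the equation as $w=\tau Bw$, where
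\[
B_{ik}=V_{\min(i,k)}\Bigl(1-\frac{V_{\max(i,k)}}{V_N}\Bigr)\ell_k>0.
\]
It remains to apply Perron's theorem to $B$.
\end{proof}

\subsection{Tuned data}
From now on $N\geq2$, unless stated otherwise. We say that the data $(\ell,v)$ are {\em tuned} if $\lambda=\mu=1$. By Lemma~\ref{lem:perron}, in this case $\tau_1=1$ has multiplicity $3$ and $\bar\tau_1=2\pi\sum v_i$.

\begin{lemma}\label{lem:tuned}
The number $T_1(N)$ is the supremum of $2\pi\sum v_i$ over tuned data. Every maximiser has tuned data after multiplication by a constant.
\end{lemma}

\begin{proof}
Replace $\ell$ by $c\ell$ with $c>0$. The matrix $B$ is multiplied by $c$, so $\mu$ becomes $\mu/c$. The off-diagonal entries of $A_1$ decrease with $c$, so $\lambda$ is a continuous and strictly increasing function of $c$. Hence the two eigenvalues agree for exactly one $c$, and $\min\{\lambda,\mu\}$ is strictly smaller for all other $c$. When they agree, scaling $v$ makes both equal to $1$ without changing $\bar\tau_1$.
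\end{proof}

\begin{lemma}\label{lem:stack}
Up to a reparametrisation, a stack of order $N\geq2$ has the form
\begin{equation}\label{eq:Phi}
\Phi(z,\theta)=(a(z)\cos\theta,\ a(z)\sin\theta,\ b(z)),
\end{equation}
where $a>0$ and the non-decreasing function $b$ are the $\lambda$- and $\mu$-eigenfunctions of some tuned data.
\end{lemma}

\begin{proof}
The horizontal part of $\Phi$ is $Z(z)e^{\mathrm i\theta}$, and $Z\neq0$ since $\Phi$ is an immersion. The condition $\Phi_z\perp\Phi_\theta$ makes $\arg Z$ constant, which gives~\eqref{eq:Phi} after a shift of $\theta$. Away from the points $z_i$ one has $a''=a$, $b''=0$ and $a'^2+b'^2=a^2$. There the function $|\Phi|^2=a^2+b^2$ is strictly convex in $z$. As it attains its maximum $1$ at each $z_i$, its derivative is positive at $z_i^-$ and negative at $z_i^+$. Therefore $\Phi_z(z_i^-)-\Phi_z(z_i^+)=v_i\Phi(z_i)$ with $v_i>0$, so $a$ and $b$ solve~\eqref{eq:ode} with $\tau=1$.

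If $b'$ vanished on some $(z_i,z_{i+1})$, then $a$ would be a multiple of $e^z$ or $e^{-z}$ there, and $|\Phi|$ could not equal $1$ at both endpoints. Since $b$ is monotone, it is strictly increasing on $[z_1,z_N]$ after possibly replacing $z$ by $-z$. By Lemma~\ref{lem:perron}, $\lambda=\mu=1$.
\end{proof}

\subsection{The function \texorpdfstring{$P$}{P}}
For $|p|<1$ and $|\eta|\leq1$, the function~\eqref{eq:Xi} satisfies
\[
\Xi_p=\frac1{1-p^2}+\frac{\eta^2}{(1-\eta p)^2}>0,\qquad \Xi_\eta=\frac1{(1-\eta p)^2}>0,
\]
and $\Xi\to\pm\infty$ as $p\to\pm1$. Thus $P$ is well defined and smooth, strictly increasing in $\xi$ and strictly decreasing in $\eta$, with $P(\pm\infty,\eta)=\pm1$. With each point $(\xi,\eta)\in\R\times[-1,1]$ we associate the numbers
\[
p=P(\xi,\eta),\qquad s=\artanh p,\qquad q=\frac{p-\eta}{1-\eta p}.
\]
By definition $\xi-s=\eta/(1-\eta p)$, and hence $q=p-(\xi-s)(1-p^2)$. Put
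\[
\varphi_\xi(s)=\cosh^2s+(\xi-s)^2.
\]
Then
\begin{equation}\label{eq:phi}
\varphi_\xi'(s)=2q\cosh^2s,\qquad \varphi_\xi''(s)=4\cosh^2s,
\end{equation}
and the relations $P_\xi=1/\Xi_p$ and $P_\eta=-\Xi_\eta/\Xi_p$ read
\begin{equation}\label{eq:dP}
P_\xi=\frac1{\varphi_\xi(s)},\qquad -P_\eta=\frac{1-p^2}{1-p^2+(p-\eta)^2}\in(0,1].
\end{equation}

\section{A change of variables}\label{sec:change}

In this section we parametrise the tuned data explicitly. The point is that the two eigenfunctions give rise to one quantity, $\xi$, which is constant between parallels, and another, $\eta$, which is continuous across them.

\begin{definition}
A {\em staircase} is a pair of sequences
\[
-\infty=\xi_0<\xi_1<\dots<\xi_{N-1}<\xi_N=+\infty,\qquad -1=\eta_1<\dots<\eta_N=1.
\]
We denote by $p_i^-,s_i^-,q_i^-$ and $p_i^+,s_i^+,q_i^+$ the values of $p,s,q$ at the points $(\xi_{i-1},\eta_i)$ and $(\xi_i,\eta_i)$ respectively. At the two infinite points we only use $p_1^-=-1$ and $p_N^+=1$.
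\end{definition}

\begin{proposition}\label{prop:change}
For every staircase, the data
\begin{equation}\label{eq:data}
v_i=p_i^+-p_i^-,\qquad \ell_i=s_i^+-s_{i+1}^-
\end{equation}
are tuned, and all tuned data arise in this way. For these data $\bar\tau_1=2\pi S$, where
\begin{equation}\label{eq:S}
S=2+\sum_{i=1}^{N-1}\bigl(P(\xi_i,\eta_i)-P(\xi_i,\eta_{i+1})\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Given a staircase, the numbers~\eqref{eq:data} are positive by the monotonicity of $P$, and $\sum v_i=S$. We write down the eigenfunctions. On $[z_i,z_{i+1}]$ let $s=s_i^+-(z-z_i)$, which decreases from $s_i^+$ to $s_{i+1}^-$, and put
\begin{equation}\label{eq:ab}
a=c_i\cosh s,\qquad b=w_i(\xi_i-s).
\end{equation}
The positive constants $c_i,w_i$ are chosen so that, for $2\leq i\leq N-1$,
\begin{equation}\label{eq:glue}
c_{i-1}\cosh s_i^-=c_i\cosh s_i^+,\qquad \frac{w_{i-1}}{1-\eta_ip_i^-}=\frac{w_i}{1-\eta_ip_i^+}.
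\end{equation}
Extend $a$ continuously by a multiple of $e^z$ for $z<z_1$ and of $e^{-z}$ for $z>z_N$, and extend $b$ by constants. Then $a$ is continuous, and $-a'/a$ jumps from $p_i^-$ to $p_i^+$ at $z_i$. Next, put $w_0=w_N=0$. By~\eqref{eq:glue} and the equalities $\eta_1p_1^-=\eta_Np_N^+=1$, for each $1\leq i\leq N$ there is a number $m_i$ such that
\[
w_{i-1}=m_i(1-\eta_ip_i^-),\qquad w_i=m_i(1-\eta_ip_i^+).
\]
Since $\xi-s=\eta/(1-\eta p)$, both one-sided limits of $b$ at $z_i$ equal $m_i\eta_i$, and $w_{i-1}-w_i=m_i\eta_iv_i=v_ib(z_i)$. Thus $a$ and $b$ solve~\eqref{eq:ode} with $\tau=1$, for $j=1$ and $j=0$ respectively. By Lemma~\ref{lem:perron} the data are tuned.

Conversely, take tuned data, with eigenfunctions $a>0$ and $b$ strictly increasing on $[z_1,z_N]$. The jump conditions show that the Wronskian $W=ab'-a'b$ is continuous and that $b(z_1)<0<b(z_N)$. Hence $W=-ab>0$ for $z<z_1$ and $W=ab>0$ for $z>z_N$. As $W'=-ab$, the function $W$ first increases and then decreases, so it is positive everywhere. Define
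\[
p=-\frac{a'}a,\qquad \eta=\frac{ab}W.
\]
The function $\eta$ is continuous, and $p$ jumps up by $v_i$ at $z_i$. Both equal $-1$ for $z<z_1$ and $1$ for $z>z_N$.

On $(z_i,z_{i+1})$, formula~\eqref{eq:green} presents $a$ as a combination of $e^z$ and $e^{-z}$ with positive coefficients. So $p=\tanh s$ for a function $s$ with $s'=-1$. On this interval
\[
\eta'=1-2p\eta+\eta^2>0,\qquad \frac{\eta}{1-\eta p}=\frac b{b'}.
\]
By the first relation, the numbers $\eta_i=\eta(z_i)$ increase strictly from $-1$ to $1$. By the second, $\Xi(p,\eta)=s+b/b'$ has zero derivative. Call its value $\xi_i$. Then $p(z_i^-)=P(\xi_{i-1},\eta_i)$ and $p(z_i^+)=P(\xi_i,\eta_i)$, and $v_i>0$ forces $\xi_{i-1}<\xi_i$. We have found a staircase for which~\eqref{eq:data} holds.
\end{proof}

\section{Criticality conditions}\label{sec:crit}

Staircases form an open set in the space of variables $\xi_1,\dots,\xi_{N-1},\eta_2,\dots,\eta_{N-1}$. We call a staircase {\em critical} if it is a critical point of $S$.

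\subsection{Critical staircases and stacks}
By~\eqref{eq:dP}, the equations $\bd S/\bd\xi_i=0$ are
\begin{equation}\label{eq:A}
\varphi_{\xi_i}(s_i^+)=\varphi_{\xi_i}(s_{i+1}^-),\qquad 1\leq i\leq N-1.
\end{equation}
The equation $\bd S/\bd\eta_i=0$ says that $X=(p-\eta_i)^2/(1-p^2)$ takes the same value at $p=p_i^-$ and $p=p_i^+$. The identity $(1-\eta p)^2=(1-\eta^2)(1-p^2)+(p-\eta)^2$ gives
\[
(1-\eta_ip)^2\cosh^2s=1-\eta_i^2+X,\qquad q^2=\frac X{1-\eta_i^2+X}.
\]
For $2\leq i\leq N-1$ we have $|\eta_i|<1$ and $q_i^-<q_i^+$. Hence $\bd S/\bd\eta_i=0$ is equivalent to each of the two conditions
\begin{equation}\label{eq:B}
(1-\eta_ip_i^-)\cosh s_i^-=(1-\eta_ip_i^+)\cosh s_i^+,\qquad\qquad q_i^+=-q_i^-.
\end{equation}

\begin{proposition}\label{prop:stack}
A staircase is critical if and only if its eigenfunctions $a$ and $b$ can be multiplied by positive constants so that~\eqref{eq:Phi} is a stack. In this case the constants are unique, and the stack has area $\pi S$.
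\end{proposition}

\begin{proof}
Whatever the constants, $\Phi$ is harmonic off $\Gamma^{(N)}$, has monotone height, maps the two polar caps conformally onto horizontal disks, and satisfies $\Phi_z(z_i^-)-\Phi_z(z_i^+)=v_i\Phi(z_i)$. So it is a stack exactly when it is conformal between the parallels and $|\Phi|=1$ on $\Gamma^{(N)}$. The bound $|\Phi|\leq1$ then follows from the maximum principle.

By~\eqref{eq:ab}, on $(z_i,z_{i+1})$ one has $a'^2+b'^2-a^2=w_i^2-c_i^2$. Thus $\Phi$ can be made conformal by scaling $b$ if and only if $w_i/c_i$ does not depend on $i$. In view of~\eqref{eq:glue}, this is the first condition in~\eqref{eq:B}. Once $w_i=c_i$, we have $|\Phi|^2=c_i^2\varphi_{\xi_i}(s)$ on $[z_i,z_{i+1}]$. So~\eqref{eq:A} says precisely that $|\Phi|$ takes the same value on all the parallels, and a unique dilation makes this value $1$. Finally, by conformality and Green's formula,
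\[
2\area(\Phi)=\int_{\Sp}|d\Phi|_g^2\,dv_g=2\pi\sum_{i=1}^N v_i|\Phi(z_i)|^2=2\pi S.\qedhere
\]
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
For each $N\geq2$ there is at most one critical staircase.
\end{proposition}

\begin{proof}
For a critical staircase write $q_i=q_i^+=-q_i^-$ when $2\leq i\leq N-1$, and $q_1=q_1^+=1$, $q_N=-q_N^-=1$. Expand~\eqref{eq:A} by Taylor's formula with integral remainder, first at $s_i^+$ and then at $s_{i+1}^-$. Using~\eqref{eq:phi} and $\cosh(s\pm r)=\cosh s\,(\cosh r\pm p\sinh r)$, we obtain
\begin{equation}\label{eq:Q}
q_i=Q(\ell_i,-p_i^+),\qquad q_{i+1}=Q(\ell_i,p_{i+1}^-),
\end{equation}
where
\[
Q(\ell,p)=2\int_0^\ell\Bigl(1-\frac r\ell\Bigr)(\cosh r+p\sinh r)^2\,dr.
\]
This function is strictly increasing in both $\ell>0$ and $p\in(-1,1)$. Next, let $x\oplus y=(x+y)/(1+xy)$. For $|x|<1$ and $|y|\leq1$, this is non-decreasing in $x$ and strictly increasing in $y$. The definition of $q$ gives
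\begin{equation}\label{eq:add}
\eta_i=p_i^-\oplus q_i,\qquad q_i=(-p_i^-)\oplus\eta_i,\qquad p_i^+=\eta_i\oplus q_i,
\end{equation}
the first two for $2\leq i\leq N$ and the last for $2\leq i\leq N-1$.

Equations~\eqref{eq:data}, \eqref{eq:Q} and~\eqref{eq:add} determine in turn $\ell_1,p_2^-,q_2,\eta_2,p_2^+,\ell_2,\dots$ from $p_1^+$. So if there are two distinct critical staircases, we can mark one with a tilde so that $p_1^+<\tilde p_1^+$. Then
\begin{equation}\label{eq:ind}
p_i^+<\tilde p_i^+,\qquad \eta_i\leq\tilde\eta_i,\qquad q_i\leq\tilde q_i
\end{equation}
holds for $i=1$. Suppose that it holds for some $i\leq N-1$. Then $\xi_i=\Xi(p_i^+,\eta_i)<\tilde\xi_i$, and $\ell_i<\tilde\ell_i$ by the first equation in~\eqref{eq:Q}. There are two cases.
\begin{itemize}
\item If $p_{i+1}^-\leq\tilde p_{i+1}^-$, then $q_{i+1}<\tilde q_{i+1}$ by the second equation in~\eqref{eq:Q}. The first equation in~\eqref{eq:add} now gives $\eta_{i+1}<\tilde\eta_{i+1}$.
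\item If $p_{i+1}^->\tilde p_{i+1}^-$, then $\eta_{i+1}<\tilde\eta_{i+1}$, because $\Xi(p_{i+1}^-,\eta_{i+1})=\xi_i<\tilde\xi_i=\Xi(\tilde p_{i+1}^-,\tilde\eta_{i+1})$. The second equation in~\eqref{eq:add} now gives $q_{i+1}<\tilde q_{i+1}$.
\end{itemize}
In both cases $\eta_{i+1}<\tilde\eta_{i+1}$ and $q_{i+1}<\tilde q_{i+1}$. If $i+1<N$, the last equation in~\eqref{eq:add} shows that~\eqref{eq:ind} holds for $i+1$. By induction $\eta_N<\tilde\eta_N$, which is impossible as both equal $1$.
\end{proof}

\section{Existence of rotationally symmetric maximisers}\label{sec:exist}

By Lemma~\ref{lem:tuned} and Proposition~\ref{prop:change}, $T_1(N)=2\pi\sup S$. Each $\xi_i$ occurs in only one term of~\eqref{eq:S}, so we maximise these terms separately. It turns out that the resulting $\xi_i$ are automatically in increasing order.

\subsection{The distance \texorpdfstring{$d$}{d}}
Let $\kappa(\eta)=\Xi(\eta,\eta)$ for $|\eta|<1$, and let $\kappa(\pm1)=\pm\infty$. Note that $P(\xi,\eta)-\eta$ has the sign of $\xi-\kappa(\eta)$.

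\begin{lemma}\label{lem:d}
Let $-1\leq\eta<\eta'\leq1$. Then $0<d(\eta,\eta')\leq\eta'-\eta$. The supremum defining $d(\eta,\eta')$ is attained, and every $\xi$ attaining it satisfies $\kappa(\eta)<\xi<\kappa(\eta')$. If $\eta'<\eta''\leq1$, then
\begin{equation}\label{eq:triangle}
d(\eta,\eta'')<d(\eta,\eta')+d(\eta',\eta'').
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $d$ follow from~\eqref{eq:dP}. The function $P(\xi,\eta)-P(\xi,\eta')$ is positive and tends to $0$ as $\xi\to\pm\infty$, so it has a maximum. At a maximum point $\xi$, let $s_1>s_2$ be the values of $s$ at $(\xi,\eta)$ and $(\xi,\eta')$. By~\eqref{eq:dP} we have $\varphi_\xi(s_1)=\varphi_\xi(s_2)$, and strict convexity gives $\varphi_\xi'(s_2)<0<\varphi_\xi'(s_1)$. By~\eqref{eq:phi} this means that $P(\xi,\eta')<\eta'$ and $P(\xi,\eta)>\eta$, that is, $\kappa(\eta)<\xi<\kappa(\eta')$.

If equality held in~\eqref{eq:triangle}, a point $\xi$ attaining $d(\eta,\eta'')$ would attain both $d(\eta,\eta')$ and $d(\eta',\eta'')$. It would then lie on both sides of $\kappa(\eta')$.
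\end{proof}

\subsection{Longest inscribed polygons}

\begin{proposition}\label{prop:max}
The function $S$ attains its supremum over staircases, and this supremum is $2+L_N$. Furthermore, $0<L_N<L_{N+1}$ and $L_N\to2$ as $N\to\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:d} and the triangle inequality, $d$ is continuous. So $L_N>0$ is attained at some point $-1=\eta_1\leq\dots\leq\eta_N=1$ of a compact simplex. Inserting a new vertex and using~\eqref{eq:triangle}, we get $L_N<L_{N+1}$. The $\eta_i$ are distinct, since otherwise $N\geq3$ and $L_N\leq L_{N-1}$. Choose $\xi_i$ attaining $d(\eta_i,\eta_{i+1})$. By Lemma~\ref{lem:d} we have $\xi_i<\kappa(\eta_{i+1})<\xi_{i+1}$ for $1\leq i\leq N-2$, so this is a staircase with $S=2+L_N$. On the other hand, \eqref{eq:S} shows that $S\leq2+L_N$ for every staircase.

Lemma~\ref{lem:d} also gives $L_N\leq2$. For the lower bound, fix $0<r<1$ and take equally spaced $\eta_i$, with step $\epsilon=2/(N-1)<1-r$. Suppose that $|\eta_i|\leq r$ and let $\xi=\kappa(\eta_i)$, so that $P(\xi,\eta_i)=\eta_i$. For $\eta\in[\eta_i,\eta_{i+1}]$ the number $p=P(\xi,\eta)$ lies in $[\eta_i-\epsilon,\eta_i]$, and hence $|p-\eta|\leq2\epsilon$. Integrating~\eqref{eq:dP} in $\eta$ yields
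\[
d(\eta_i,\eta_{i+1})\geq\epsilon\Bigl(1-\frac{4\epsilon^2}{1-(r+\epsilon)^2}\Bigr).
\]
Summing over these $i$ gives $\liminf L_N\geq2r$, and we let $r\to1$.
\end{proof}

Since $T_1(N)=2\pi\sup S$, this proves Theorem~\ref{thm:polygon}.

\subsection{Proof of Theorem~\ref{thm:main}}
Let first $N=1$. For $j=0$ the only eigenvalue of~\eqref{eq:ode} is $0$, and for $j\geq1$ formula~\eqref{eq:green} gives $\tau=2j/v_1$. So every metric has $\bar\tau_1=4\pi$, and any two are related as claimed, by Section~\ref{sec:sep}. A stack of order $1$ consists of two horizontal disks with a common boundary circle. The sum of their outward normals is horizontal, and it is parallel to the position vector exactly when this circle is the equator. This proves the theorem for $N=1$, and in particular item (3).

Let $N\geq2$. By Proposition~\ref{prop:max} there is a staircase maximising $S$. Any such staircase is critical, so by Proposition~\ref{prop:unique} it is the only critical staircase. Let $g_N$ be a metric with the corresponding data~\eqref{eq:data}. Then $\bar\tau_1(\Sp,\Gamma^{(N)},g_N)=T_1(N)$, and item (2) holds because the data are tuned. By Lemma~\ref{lem:tuned} and Proposition~\ref{prop:change}, a constant multiple of any other maximiser has data coming from a maximising staircase. These are the data of $g_N$, so the two metrics are related as claimed.

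By Proposition~\ref{prop:stack}, the critical staircase gives a stack $\mC(N)$ with $2\area(\mC(N))=2\pi S=T_1(N)$. By Lemma~\ref{lem:stack} and Propositions~\ref{prop:change} and~\ref{prop:stack}, every stack of order $N$ is obtained in this way from a critical staircase, and so coincides with $\mC(N)$. This is item (1). Items (5) and (6) follow from Theorem~\ref{thm:polygon}, Proposition~\ref{prop:max} and the equality $T_1(1)=4\pi$.

Finally, let $N=2$. Since $P(-\xi,-\eta)=-P(\xi,\eta)$, the function $S=2+P(\xi_1,-1)+P(-\xi_1,-1)$ is even, and its critical point is $\xi_1=0$. The number $t=s_1^+=-s_2^-$ is then the solution of $\Xi(\tanh t,-1)=0$, that is,
\[
t=\frac1{1+\tanh t}=e^{-t}\cosh t,\qquad t\approx0.639.
\]
Thus $T_1(2)=2\pi(2+2\tanh t)=4\pi/t$. Formula~\eqref{eq:ab} with $w_1=c_1$ and $r=-s$ gives the band described in item (4). \qed

\begin{remark}
For $N=3$, uniqueness and the symmetry of $P$ give $\eta_2=0$. As $P(\xi,0)=\tanh\xi$, Theorem~\ref{thm:polygon} becomes
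\[
T_1(3)=4\pi\Bigl(1+\max_{s\in\R}\Bigl[\tanh\Bigl(s+\frac{1+e^{2s}}2\Bigr)-\tanh s\Bigr]\Bigr).
\]
Numerically this is about $22.23$, which agrees with the value of $2\area(\mC(3))$ computed in~\cite{CO}.
\end{remark}

\appendix
\section{Embedded surfaces of revolution}\label{app}

The following lemma is not used above. It shows that the uniqueness in Theorem~\ref{thm:main}(1) covers all embedded free curve minimal spheres of revolution.

\begin{lemma}
Let $N\geq2$, let $g$ be rotationally symmetric, and let $\Phi\colon(\Sp,\Gamma^{(N)},g)\to\B^3$ be a free curve minimal immersion commuting with rotations. Then $\Phi$ is a stack if and only if it is injective.
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{lem:stack} shows, without using monotonicity, that $\Phi$ has the form~\eqref{eq:Phi}, that $|\Phi|<1$ off $\Gamma^{(N)}$, and that $b'\neq0$ on each $(z_i,z_{i+1})$. On the unbounded intervals $b$ is constant and $a$ is strictly monotone. Hence a stack is injective.

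Conversely, suppose that $\Phi$ is injective. Then $\gamma=(a,b)$ is a simple arc in the half-disk $\{a\geq0,\ a^2+b^2\leq1\}$ with both ends on the axis $\{a=0\}$. By the Jordan curve theorem, the subarc $\gamma([z_i,z_{i+1}])$ separates the axis from the points of the semicircle whose height lies strictly between $b(z_i)$ and $b(z_{i+1})$. For $k\neq i,i+1$, the point $\gamma(z_k)$ is joined to the axis by a part of $\gamma$ disjoint from this subarc. So $b(z_k)$ does not lie between $b(z_i)$ and $b(z_{i+1})$. If $b'$ changed sign at some $z_i$ with $1<i<N$, then one of the two distinct numbers $b(z_{i\pm1})$ would lie between the other and $b(z_i)$. Therefore $b$ is monotone.
\end{proof}

\end{document}
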